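\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{conc}{Conclusion}
\newtheorem{obse}{Observation}
\numberwithin{equation}{section}
\def\G{{\cal G}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\hr{{\hat r}}
\def\hp{{\hat p}}
\def\f{\varphi}
\def\dg{\dagger}
\def\ch{\mathop{\rm ch}\nolimits}
\begin{document}

\begin{center}
{\Large\bf Classification of the 3D Wigner Quantum Oscillators\\[2mm]
with a Discrete Space Structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $sl(1|3)$ Wigner quantum oscillator is known to have a discrete space
structure. In every Cartesian frame its squared coordinates commute with
each other and with the Hamiltonian, and their eigenvalues define finitely
many sites, the ``nests''. Here all 3D Wigner quantum oscillators with this
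commutation property and a discrete energy spectrum are determined. No Lie
superalgebra, finite dimension or rotational symmetry is assumed, and the
property need only hold in seven given frames. These oscillators are exactly
the unitary representations of $sl(1|3)\oplus sl(3|4)$, with one fixed choice
of position and momentum operators. The second summand gives a new family,
whose smallest member has seven states and a ground level with nests on a
cube and a cuboctahedron. The nests of every irreducible oscillator are
computed. Each such oscillator is finite-dimensional and rotationally
invariant, and has at most 16 energy levels. The $sl(1|3)$ triple relations,
postulated in earlier work, are derived from the existence of nests and the
usual form of the angular momentum.
\end{abstract}

\section{Introduction}

Wigner~\cite{Wig} observed that Hamilton's equations for a harmonic
oscillator can agree with the Heisenberg equations although the canonical
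commutation relations fail. A solution of both sets of equations by Hermitian
operators is called a Wigner quantum oscillator (WQO)~\cite{Pal,PS}. In three
dimensions there are solutions related to the Lie superalgebras $osp(1|6)$,
$osp(3|2)$ and $sl(1|3)$~\cite{Pal,PS94,RV}.

King, Palev, Stoilova and Van der Jeugt~\cite{KPSV} found that the $sl(1|3)$
solution has a discrete space structure. In a basis state of one of its Fock
spaces $W(p)$, the possible values of the coordinates are those of the
vertices of a rectangular parallelepiped, which they named nests. They also
showed that this picture holds in every Cartesian frame. We take the property
behind their result as a definition.

\begin{defi}
A WQO has nests in a given Cartesian frame if the Hamiltonian and the squares
of the three coordinates of that frame commute with one another. If
$(s_1,s_2,s_3)$ is a joint eigenvalue of these squares, the points
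$(\pm\sqrt{s_1},\pm\sqrt{s_2},\pm\sqrt{s_3})$ are called nests.
\end{defi}

The result of~\cite{KPSV} has been extended to several particles~\cite{KPSVn},
to all unitary irreducible representations of $gl(1|n)$~\cite{KSV}, and to the
$sl(3|N)$ oscillators of Palev~\cite{Pal06}, who speaks of a square-commutative
geometry. Stoilova and Van der Jeugt~\cite{SV} listed further WQOs whose
creation and annihilation operators (CAOs) are root vectors of a classical Lie
superalgebra. All of these works start from a chosen algebra. For one particle
in three dimensions, the algebra in~\cite{KPSVn,KSV,Pal06} is always $sl(1|3)$,
and this is also the only $sl(m|n)$ which occurs in~\cite{SV}.

In this paper we start from the nests and derive the algebra. Our main result,
Proposition~\ref{main}, says that a 3D WQO with a discrete energy spectrum has
nests in every frame if and only if it is a unitary representation of
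\[
\G=sl(1|3)\oplus sl(3|4),
\]
with the CAOs~(\ref{Ak}). The 3D oscillators of~\cite{KPSV,KSV} are those on
which $sl(3|4)$ acts as zero. The others appear to be new. Their CAOs are not
root vectors, so they lie outside the scheme of~\cite{SV}.

Section~2 fixes the setting, and Section~3 collects the known facts that we
use. In Section~4 we present the smallest new oscillator, extend it to a
family and state the classification. Section~5 proves that there are no other
solutions. The nests and the energy levels are found in Section~6, and
rotations are treated in Section~7.

\section{Mathematical structure of the problem}

We use the normalization of~\cite{KPSV}. For the Hamiltonian
$\hat H=\hat{\bf P}^2/2m+m\omega^2\hat{\bf R}^2/2$, introduce the
dimensionless operators
\[
h=\frac{2}{\hbar\omega}\hat H,\qquad
\hr_k=\sqrt{\frac{2m\omega}{\hbar}}\,\hat R_k,\qquad
\hp_k=\sqrt{\frac{2}{m\omega\hbar}}\,\hat P_k .
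\]
Hamilton's equations are solved by
\begin{equation}
\hr_k(t)=A_ke^{i\omega t}+A_k^\dg e^{-i\omega t},\qquad
\hp_k(t)=i\bigl(A_ke^{i\omega t}-A_k^\dg e^{-i\omega t}\bigr),
\label{rp}
\end{equation}
where $A_k$ and $A_k^\dg$ are the CAOs denoted by $A_k^-$ and $A_k^+$
in~\cite{KPSV}. The Hamiltonian and the Heisenberg equations become
\begin{equation}
h=\sum_{k=1}^3\{A_k,A_k^\dg\},\qquad [h,A_k]=2A_k .
\label{CC}
\end{equation}
Thus $A_k$ raises the energy by $\hbar\omega$.

\begin{defi}
A WQO with discrete energy spectrum is an inner product space $W$ with
operators $A_1,A_2,A_3$ and their adjoints, such that~(\ref{CC}) holds and $W$
is the algebraic direct sum of finite-dimensional eigenspaces $W_E$ of
$\hat H$.
\end{defi}

The Hilbert space is the completion of $W$. The definition includes every
finite-dimensional solution, and also the canonical oscillator. All WQOs below
are of this kind.

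Let $e_1,e_2,e_3$ be the standard unit vectors. For $u\in\RR^3$ put
\begin{equation}
A(u)=\sum_k u_kA_k,\qquad
S(u)=\{A(u),A(u)^\dg\}=\sum_{a,b}u_au_bS_{ab},\qquad h_k=S_{kk},
\end{equation}
with $S_{ab}=S_{ba}=S_{ab}^\dg$. Each $S_{ab}$ commutes with $h=h_1+h_2+h_3$.
The square of the coordinate along a unit vector $u$ equals
\[
S(u)+A(u)^2e^{2i\omega t}+(A(u)^\dg)^2e^{-2i\omega t},
\]
and the three terms change the energy by different amounts. Hence the
oscillator has nests in the frame with axes $u,u',u''$ exactly when
\begin{equation}
A(u)^2=A(u')^2=A(u'')^2=0\quad\hbox{and}\quad
S(u),\ S(u'),\ S(u'')\ \hbox{commute}.
\label{nest}
\end{equation}

We shall describe $sl(m|n)$, $m\ne n$, by triple relations. Its defining
module $\CC^{m|n}$ has an orthonormal basis of $m$ even vectors $v_b$ and $n$
odd vectors $w_\alpha$. Let $B_{\alpha b}$ be the matrix unit which sends
$w_\alpha$ to $v_b$. Then
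\begin{subequations}\label{triple}
\begin{align}
&\{B_{\alpha b},B_{\gamma d}\}=0,\label{triplea}\\
&[\{B_{\alpha b},B_{\gamma d}^\dg\},B_{\eta f}]
=\delta_{\alpha\gamma}\delta_{df}B_{\eta b}
-\delta_{bd}\delta_{\gamma\eta}B_{\alpha f}.\label{tripleb}
\end{align}
\end{subequations}
A representation is called unitary if Hermitian conjugate matrices are
represented by adjoint operators. The following fact is standard, and a short
proof is given in Appendix~A.

\begin{prop}\label{pres}
Operators which satisfy~(\ref{triple}), with $m\ne n$, define a unitary
representation of $sl(m|n)$.
\end{prop}

For $sl(3|4)$ we let $b=1,2,3$ and $\alpha=0,1,2,3$. For $sl(1|3)$ we omit the
index $b$ and call the generators $C_1,C_2,C_3$, so that
\begin{equation}
\{C_b,C_d\}=0,\qquad
[\{C_b,C_d^\dg\},C_f]=\delta_{bd}C_f-\delta_{df}C_b .
\label{sl13}
\end{equation}

\section{Known solutions and unitary representations}

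The solution of~\cite{Pal,KPSV} is $A_k=C_k$. Let $u$ be a unit vector and
$\Pi_u$ the $3\times3$ projection onto $u$. In $\CC^{1|3}$ one has
\begin{equation}
S(u)={\rm diag}(1\,|\,\Pi_u),\qquad h={\rm diag}(3\,|\,1,1,1).
\label{S13}
\end{equation}
The Fock space $W(p)$ has a basis labelled by
$\theta_1,\theta_2,\theta_3\in\{0,1\}$ with $q=\theta_1+\theta_2+\theta_3\le p$.
Its nests are given by~\cite{KPSV}
\begin{equation}
s_k=p-q+\theta_k .
\label{old}
\end{equation}

Next we recall the unitary irreducible representations of $sl(m|n)$. Such a
representation extends to $gl(m|n)$, and the extension can be chosen so that
the highest weight
$(\lambda|\mu)=(\lambda_1,\ldots,\lambda_m|\mu_1,\ldots,\mu_n)$ has $\mu_n=0$.
The differences $\lambda_i-\lambda_{i+1}$ and $\mu_j-\mu_{j+1}$ are nonnegative
integers. Gould and Zhang~\cite{GZ} proved that the finite-dimensional
irreducible module with such a highest weight is unitary if and only if
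$\lambda$ is real and one of two conditions holds:
\begin{itemize}
\item[(T)] $\lambda_m>n-1$ (typical case);
\item[(A)] $\lambda_m=j-1$ and $\mu_j=0$ for some $j\in\{1,\ldots,n\}$
(atypical case).
\end{itemize}
In case (T) the character is~\cite{Kac}
\begin{equation}
\ch(x|y)=s_\lambda(x)\,s_\mu(y)\prod_{b,\alpha}(1+y_\alpha/x_b).
\label{chT}
\end{equation}
Here $s_\mu$ is a Schur function, and $s_\lambda(x)$ is
$(x_1\cdots x_m)^{\lambda_m}$ times the Schur function with parts
$\lambda_i-\lambda_m$. In case (A) the module is the constituent of a tensor
power of $\CC^{m|n}$ labelled by the partition
$\nu=(\lambda_1,\ldots,\lambda_m,\mu'_1,\mu'_2,\ldots)$, where the prime
denotes the conjugate partition. Then~\cite{BR}
\begin{equation}
\ch(x|y)=\sum_{\kappa\subseteq\nu}s_\kappa(x)\,s_{\nu'/\kappa'}(y).
\label{chA}
\end{equation}
These results on representations are needed only in Section~6.

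\section{A new family of oscillators with nests}

\subsection{An oscillator with seven states}

Consider $\CC^{3|4}$, and define $A_kv_b=0$ and
\begin{equation}
A_kw_0=\sqrt2\,v_k,\qquad A_kw_a=\sqrt3\,\sum_b\epsilon_{kab}v_b,
\qquad a=1,2,3.
\label{seven}
\end{equation}
In vector notation, $A(u)$ maps a pair $(c,w)\in\CC\oplus\CC^3$ to
$\sqrt2\,c\,u+\sqrt3\,u\times w$. The two maps used here are familiar blocks of
the Duffin--Kemmer--Petiau matrices for spin 0 and spin 1~\cite{Kem}.

Clearly $A(u)^2=0$. Since $u$ is orthogonal to $u\times w$, we obtain for a
unit vector $u$
\begin{equation}
S(u)={\rm diag}(3-\Pi_u\,|\,2,\ 3-3\Pi_u),\qquad
h={\rm diag}(8,8,8\,|\,6,6,6,6).
\label{S34}
\end{equation}
So (\ref{CC}) holds. Projections onto orthogonal vectors commute, so
(\ref{nest}) holds in every frame. The nests are listed in Table~1.

\begin{table}[htb]
\caption{The nests of the oscillator (\ref{seven}).}
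\begin{center}
\begin{tabular}{lcll}
\hline
states & $E/\hbar\omega$ & $(s_1,s_2,s_3)$ & nests\\ \hline
$w_0$ & 3 & $(2,2,2)$ & 8, a cube\\
$w_1,w_2,w_3$ & 3 & $(0,3,3),(3,0,3),(3,3,0)$ & 12, a cuboctahedron\\
$v_1,v_2,v_3$ & 4 & $(2,3,3),(3,2,3),(3,3,2)$ & 24\\ \hline
\end{tabular}
\end{center}
\end{table}

No $sl(1|3)$ oscillator has these nests. For such an oscillator the triples
$(s_1,s_2,s_3)$ of one energy level are the weights of a finite-dimensional
$gl(3)$ module, so $(0,3,3)$ and $(3,0,3)$ cannot occur without $(1,2,3)$.

\subsection{The general family}

Regard $\G$ as an algebra of block matrices on $\CC^{1|3}\oplus\CC^{3|4}$, and
consider its odd elements
\begin{equation}
A_k=C_k+\sqrt2\,B_{0k}+\sqrt3\sum_{a,b=1}^3\epsilon_{kab}B_{ab}.
\label{Ak}
\end{equation}
By (\ref{S13}) and (\ref{S34}) they satisfy (\ref{CC}), and (\ref{nest}) in
every frame. These conditions involve only superbrackets. They therefore hold
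in every unitary representation of $\G$.

The elements (\ref{Ak}) and their adjoints generate $\G$. To see this, say that
$X$ has {\em shift} $\sigma\in\RR^3$ if $[h_i,X]=\sigma_iX$ for $i=1,2,3$. The
shift of $C_k$ and $B_{0k}$ is $(1,1,1)-e_k$, and that of $B_{ab}$ is
$3e_a-e_b$. The subalgebra generated contains the $h_i$. Hence it contains
$C_k+\sqrt2B_{0k}$, the $B_{ab}$ with $a\ne b$, and their adjoints. The other
generators follow from
\[
[\{B_{ab},B_{cb}^\dg\},B_{ca}]=-B_{aa},\qquad
[\{B_{1k},B_{1k}^\dg\},C_k+\sqrt2B_{0k}]=\sqrt2B_{0k},
\]
where $a,b,c\in\{1,2,3\}$ are distinct.

We can now state the main result.

\begin{prop}\label{main}
For a 3D WQO with discrete energy spectrum the following are equivalent.
\begin{itemize}
\item[(a)] It has nests in every Cartesian frame.
\item[(b)] It has nests in the frame $(e_1,e_2,e_3)$ and in the six frames with
axes along
\[
(e_i+e_j,\ e_i-e_j,\ e_k)\quad\hbox{and}\quad
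(e_i+e_j,\ e_i-e_j+e_k,\ e_i-e_j-2e_k),
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.
\item[(c)] Its state space carries a unitary representation of
$\G=sl(1|3)\oplus sl(3|4)$ in which the CAOs are given by~(\ref{Ak}).
\end{itemize}
The representation in (c) is unique, and it has the same invariant subspaces
and intertwiners as the oscillator.
\end{prop}

We have shown that (c) implies (a), and (a) contains (b). The last assertion
holds because the CAOs generate $\G$. The next section proves that (b)
implies~(c).

\section{On the algebra of an oscillator with nests}

Assume (b). In this section $(i,j,k)$ is an arbitrary permutation of $(1,2,3)$,
the indices $a,b,c,d,f,g$ range over $1,2,3$, and repeated indices are not
summed. The letters $s,t,x,y$ are real parameters.

The $h_i$ are commuting Hermitian operators which preserve each $W_E$. So an
operator which changes the energy by a fixed amount is a unique sum of
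components with definite shifts, and only finitely many components act on a
given $W_E$. An identity between such operators holds separately for each
shift. The same is true for the weights of any other commuting Hermitian
operators which preserve the $W_E$. All sums below are finite on each $W_E$.

\subsection{The squared coordinates}

Condition (\ref{nest}) for the standard frame and for the frames
$(e_i+e_j,e_i-e_j,e_k)$ gives
\begin{equation}
\{A_a,A_b\}=0,\qquad [h_i,h_j]=0,\qquad [h_k,S_{ij}]=0,\qquad
[h_i+h_j,S_{ij}]=0,
\label{first}
\end{equation}
where the last relation uses $[h,S_{ij}]=0$. Put
$D_{ik}=[h_i,S_{ik}]-2[S_{ij},S_{jk}]$, so that $D_{ki}=-D_{ik}$. In the
remaining three frames $S(e_i+e_j)$ commutes with
\[
S(e_i-e_j+e_k)=S(e_i-e_j)+h_k+2(S_{ik}-S_{jk}),
\]
and it commutes with the first two terms on the right. For cyclic $(i,j,k)$ it
follows that
\[
0=[h_i+h_j+2S_{ij},\,S_{ik}-S_{jk}]=D_{ik}-D_{jk}.
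\]
Thus $D_{23}=-D_{31}=D_{12}=-D_{23}$, and all $D_{ik}$ vanish:
\begin{equation}
2[S_{ij},S_{jk}]=[h_i,S_{ik}].
\label{second}
\end{equation}

By (\ref{first}), $S_{ij}=\sum_{t\in\RR}S_{ij}^t$, where $S_{ij}^t$ has shift
$t(e_i-e_j)$, and $(S_{ij}^t)^\dg=S_{ij}^{-t}=S_{ji}^t$. The shift of
$[S_{ij}^s,S_{jk}^t]$ is $se_i+(t-s)e_j-te_k$, which determines both $s$ and
$t$. So (\ref{second}) splits into
\begin{equation}
2[S_{ij}^s,S_{jk}^t]=t\,\delta_{st}S_{ik}^t .
\label{split}
\end{equation}
For $t\ne0$ set $E_{ij}^t=(2/t)S_{ij}^t$. Then
$(E_{ij}^t)^\dg=E_{ji}^t=-E_{ij}^{-t}$, and the cases $s=\pm t$ of
(\ref{split}) give
\begin{equation}
[E_{ij}^t,E_{jk}^t]=E_{ik}^t,\qquad
[E_{ij}^t,E_{ik}^t]=[E_{ij}^t,E_{kj}^t]=0 .
\label{stein}
\end{equation}
These are the Steinberg relations of $sl(3)$, cf.~\cite{BM}. By the Jacobi
identity, $H_{ij}=[E_{ij}^t,E_{ji}^t]$ satisfies $[H_{ij},E_{ik}^t]=E_{ik}^t$
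and $[H_{ij},E_{kj}^t]=E_{kj}^t$, and hence $[H_{ij},E_{ij}^t]=2E_{ij}^t$.
Therefore $E_{12}^t,E_{23}^t,E_{21}^t,E_{32}^t$ obey the Chevalley--Serre
relations, and the $E_{ij}^t$ represent the off-diagonal matrix units of
$sl(3)$. Let $E_{aa}^t$ represent the traceless part of the $a$th diagonal
matrix unit, and let $L_t=L_{-t}$ be the span of all $E_{ab}^t$.

If $s\ne\pm t$, then (\ref{split}) shows that $S_{ij}^s=S_{ji}^{-s}$ commutes
with $E_{jk}^{\pm t}$ and $E_{ik}^{\pm t}$, which generate $L_t$. So the $L_t$
with $t>0$ commute with each other and with $Z_{ij}=S_{ij}^0$. Also $h_i$ and
$tE_{ii}^t$ have the same commutators with $L_t$. Thus
$Z_{ii}=h_i-\sum_{t>0}tE_{ii}^t$ commutes with every $L_t$. This proves:

\begin{prop}\label{even}
There are mutually commuting unitary representations $E_{ab}^t$, $t>0$, of
$sl(3)$, which preserve each $W_E$, and operators $Z_{ab}$ commuting with all
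of them, such that
\begin{equation}
S(u)=\sum_{a,b}u_au_b\Bigl(Z_{ab}+\sum_{t>0}tE_{ab}^t\Bigr).
\label{Su}
\end{equation}
\end{prop}

This is a statement about linear maps of symmetric matrices which preserve
commutativity. For such maps from the symmetric matrices to themselves,
see~\cite{CL}.

\subsection{The components of the CAOs}

From $A(u)^2=0$ we get $[S(u),A(u)]=0$. The coefficients of $u_i^3$ and
$u_i^2u_j$ are
\begin{equation}
[h_i,A_i]=0,\qquad [h_i,A_j]+2[S_{ij},A_i]=0 .
\label{cubic}
\end{equation}
By the first relation and (\ref{CC}), $A_i=\sum_xA_{ij}^x$, where
$A_{ij}^x=A_{ik}^{2-x}$ has shift $xe_j+(2-x)e_k$. The shift of
$[S_{ij}^t,A_{ij}^x]$ is $te_i+(x-t)e_j+(2-x)e_k$, which determines $t$
and~$x$. Since $[h_i,A_j]=\sum_xxA_{ji}^x$, the second relation gives
\begin{equation}
[E_{ij}^t,A_{ij}^x]=-\delta_{tx}A_{ji}^x\qquad(t\ne0).
\label{key}
\end{equation}
Define $\f_i=A_{ij}^1=A_{ik}^1$, and $\psi_{jk}^x=\epsilon_{ijk}A_{ij}^x$ for
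$x>1$. Then
\begin{equation}
A_i=\f_i+\sum_{x>1}\epsilon_{ijk}\bigl(\psi_{jk}^x-\psi_{kj}^x\bigr).
\label{comp}
\end{equation}
We call $\f_i$, $\psi_{jk}^x$ and $\psi_{kj}^x$ the components of $A_i$. Let us
find how they transform under commutation with the $L_t$.

By (\ref{key}), $\f_i$ commutes with $L_t$ for $t\ne\pm1$. With
$F_{ab}=E_{ab}^{-1}$, the same equation gives $[F_{ji},\f_i]=\f_j$ and
$[F_{ij},\f_i]=0$. From $F_{jk}=[F_{ji},F_{ik}]$ we get
$[F_{jk},\f_i]=-[F_{ik},\f_j]$. Applying the commuting operators $F_{jk}$ and
$F_{ik}$ to $\f_k$, we get $[F_{jk},\f_i]=[F_{ik},\f_j]$. Hence
$[F_{jk},\f_i]=0$. So the $\f_b$ transform under the $F_{ab}$ as the basis
vectors $e_b$ of $\CC^3$. Denote their span by $V^1$.

Now let $x>1$ and $y=2-x$, so that $|y|<x$. Equation (\ref{key}) reads
\begin{equation}
[E_{ij}^t,\psi_{jk}^x]=\delta_{tx}\psi_{ik}^x,\qquad
[E_{ik}^t,\psi_{jk}^x]=\delta_{ty}\psi_{ji}^x\qquad(t\ne0).
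\label{keypsi}
\end{equation}
Thus $\psi_{jk}^x$ commutes with $L_t$ unless $t=\pm x$ or $t=\pm y$. It
commutes with $E_{ji}^x$, $E_{ik}^x$ and $E_{ki}^x$, and
$[E_{ji}^x,[E_{ij}^x,\psi_{jk}^x]]=\psi_{jk}^x$. For the simple root vectors
$E_{ji}^x,E_{ik}^x$ it is therefore zero or a highest weight vector with Dynkin
labels $(1,0)$. Each of its blocks lies in a finite-dimensional module
${\rm Hom}(W_E,W_{E+\hbar\omega})$, so it transforms under the $E_{ab}^x$ as
$e_j\in\CC^3$. If $y\ne0$, the same argument shows that it transforms under the
$E_{ab}^y$ as $e_k$.

We complete the array by
\begin{equation}
\psi_{kk}^x=[E_{kj}^x,\psi_{jk}^x],\qquad\hbox{which has shift } 2e_k,
\label{diag}
\end{equation}
and denote the span of the nine operators $\psi_{ab}^x$ by $V^x$. Together with
(\ref{keypsi}), the above gives:

\begin{obse}
For $x>1$, $x\ne2$, the operators $\psi_{ab}^x$ transform as $e_a\otimes e_b$,
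with $E^x$ acting on the first factor and $E^{2-x}$ on the second. For $x=2$
the first index transforms in the same way, and the second is only a label. All
other $L_t$ commute with $V^x$.
\end{obse}

\subsection{Only two components survive}

Fix $i$, and consider the weights of the components of $A_i$ with respect to
all $E_{aa}^t$, $t>0$. These weights are linearly independent. Indeed, suppose
that $x>1$ is the largest label in a linear relation among them. On $L_x$ only
$\psi_{jk}^x$ and $\psi_{kj}^x$ contribute, and their weights are independent.
So the relation can only involve the weight of $\f_i$, which is not zero.

Now $A_i^2=0$, and $\{A_i,A_i^\dg\}=h_i$ has weight zero. Separating weights,
we find for any two components $Q,Q'$ of the same $A_i$ that
\begin{equation}
\{Q,Q'\}=0,\qquad\hbox{and}\qquad \{Q,Q'^\dg\}=0\ \hbox{ if }Q\ne Q'.
\label{pairs}
\end{equation}

More relations follow by acting on (\ref{pairs}) with the $L_t$. We use the
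decompositions $3\otimes3=6\oplus\bar3$ and $3\otimes\bar3=8\oplus1$. For
$b\ne c$ they imply:
\begin{itemize}
\item[(G1)] $e_b\otimes e_b$ generates $6$, and $e_b\otimes e_c$ generates
$6\oplus\bar3$;
\item[(G2)] $e_b\otimes e_c^*$ generates $8$, and $e_b\otimes e_b^*$ generates
$8\oplus1$.
\end{itemize}
Under commuting algebras, a product vector generates the tensor product of the
modules generated by its factors.

{\em Equal labels.} Apply $L_1$ to $\f_i^2=0$. Apply $L_x$ to
$(\psi_{jk}^x)^2=0$, to $\{\psi_{jk}^x,\psi_{kj}^x\}=0$ and to
$\{\psi_{jk}^x,(\psi_{kj}^x)^\dg\}=0$. By (G1) and (G2),
\begin{subequations}
\begin{align}
&\{\f_b,\f_d\}=0,\qquad\{\psi_{ab}^x,\psi_{cd}^x\}=0,\label{samea}\\
&\{\psi_{ab}^x,(\psi_{cd}^x)^\dg\}=0\quad\hbox{if $a\ne c$ and $b\ne d$}.
\label{sameb}
\end{align}
\end{subequations}

{\em Different labels.} Let $x>x'\ge1$ and $y=2-x$. We claim that
\begin{equation}
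\{V^x,V^{x'}\}=\{V^x,(V^{x'})^\dg\}=0\qquad\hbox{unless }(x,x')=(3,1).
\label{diff}
\end{equation}
Let $Q$ be a component of $A_i$ in $V^{x'}$, or the adjoint of one. It commutes
with $L_x$, so (\ref{pairs}) gives
\begin{equation}
\{\psi_{aj}^x,Q\}=\{\psi_{ak}^x,Q\}=0\qquad\hbox{for all }a.
\label{cols}
\end{equation}
The only algebra which can act on both $V^x$ and $V^{x'}$ is $L_y$, with
$y\ne0$. There are three cases.
\begin{itemize}
\item[(i)] No algebra acts on both. Then the module generated by $Q$
anticommutes with the module generated by $\psi_{jk}^x$. At least one of $x,x'$
differs from 2, and the corresponding space is generated by any one of its
components. The other space is generated by its components as $i$ varies. This
gives (\ref{diff}).
\item[(ii)] $L_y$ acts on both, and $x'>1$. Under $E^y$ the operator $Q$
transforms as $e_l$ or $e_l^*$, with $l=j$ or $l=k$. In (\ref{cols}) the second
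index of $\psi^x$ takes both the value $l$ and a different value. By (G1) or
(G2), $Q$ anticommutes with all of $V^x$. So does the module generated by $Q$,
and (\ref{diff}) follows on varying $i$ and $Q$.
\item[(iii)] $L_y$ acts on both, and $x'=1$. Then $y=-1$ and $x=3$. Now $Q$
transforms as $e_i$ or $e_i^*$, so only unequal indices occur in (\ref{cols}).
\end{itemize}
In case (iii), (G1) and (G2) leave one singlet of $L_1$ undetermined. Writing
$\psi_{ab}=\psi_{ab}^3$, we have for some operators $K_a$
\begin{equation}
\{\psi_{ab},\f_d\}=0,\qquad \{\psi_{ab},\f_d^\dg\}=\delta_{bd}K_a .
\label{K}
\end{equation}

Suppose now that $x>1$ and $x\ne3$. By (\ref{samea}), (\ref{sameb}) and
(\ref{diff}), $\psi_{ii}^x$ anticommutes with every component of $A_i$ and with
its adjoint. Hence it commutes with $h_i=\{A_i,A_i^\dg\}$. But
$[h_i,\psi_{ii}^x]=2\psi_{ii}^x$ by (\ref{diag}). So $\psi_{ii}^x=0$ for
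$i=1,2,3$, and these three operators generate $V^x$. We have proved:

\begin{prop}\label{two}
$V^x=0$ unless $x=1$ or $x=3$. Consequently
\begin{equation}
A_k=\f_k+\sum_{a,b}\epsilon_{kab}\psi_{ab}.
\label{Atwo}
\end{equation}
\end{prop}

\subsection{The triple relations}

It remains to split $\f_k$ into the first two terms of (\ref{Ak}). Put
$G_{ac}=E_{ac}^3$ and $T_{bd}=\{\f_b,\f_d^\dg\}$. We know that $G_{ac}$
commutes with the $\f_f$, and that
\begin{equation}
\begin{split}
&[G_{ac},\psi_{gf}]=\delta_{cg}\psi_{af}-\tfrac13\delta_{ac}\psi_{gf},\qquad
[F_{bd},\psi_{gf}]=\delta_{df}\psi_{gb}-\tfrac13\delta_{bd}\psi_{gf},\\
&[F_{bd},\f_f]=\delta_{df}\f_b-\tfrac13\delta_{bd}\f_f .
\end{split}
\label{GF}
\end{equation}
Under $L_3\oplus L_1$ the operators $\{\psi_{ab},\psi_{cd}^\dg\}$ transform as
$(8\oplus1)\otimes(8\oplus1)$. The irreducible part $8\otimes8$ vanishes by
(\ref{sameb}). Hence
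\begin{equation}
\{\psi_{ab},\psi_{cd}^\dg\}=\delta_{bd}X_{ac}+\delta_{ac}Y_{bd},\qquad
\sum_aX_{aa}=0,
\label{XY}
\end{equation}
where $X_{ac}$ commutes with $L_1$ and $Y_{bd}$ commutes with $L_3$. The
operator $N=\frac13\sum_bY_{bb}$ is Hermitian and commutes with $L_1$, $L_3$
and $h$.

When $S(u)$ is computed from (\ref{Atwo}), the terms with $K_a$ cancel by
antisymmetry. The result is
\[
S(u)=\sum_{b,d}u_bu_d\,(T_{bd}-X_{bd}-Y_{bd})+3|u|^2N .
\]
Compare its octet parts under $L_3$ and under $L_1$ with those of (\ref{Su}).
An octet is irreducible, so it vanishes if its symmetric components do. Using
also $h=\sum_bT_{bb}+6N$, we obtain
\begin{equation}
X_{ac}=-3G_{ac},\qquad
T_{bd}=Y_{bd}-F_{bd}+\delta_{bd}\bigl(\tfrac13h-3N\bigr).
\label{XT}
\end{equation}

All $\f$'s and $\psi$'s anticommute with one another. For any two of them, $Q$
and $Q'$, and any operator $R$, the Jacobi identity therefore gives
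\begin{equation}
[\{Q,R\},Q']=-[\{Q',R\},Q].
\label{jac}
\end{equation}
Take $(Q,R,Q')=(\psi_{ab},\psi_{ad}^\dg,\psi_{gf})$ with $a\ne g$. By
(\ref{GF})--(\ref{XT}) this yields
\begin{equation}
[Y_{bd},\psi_{gf}]=3\delta_{df}\psi_{gb}-\delta_{bd}\psi_{gf}.
\label{Ypsi}
\end{equation}
In particular $N$ commutes with the $\psi_{gf}$ and their adjoints. So it
commutes with $Y_{bd}$, and by (\ref{XT}) with $T_{bd}$.

Next take $(Q,R,Q')=(\f_f,\psi_{cd}^\dg,\psi_{ab})$, which gives
$\delta_{df}[K_c^\dg,\psi_{ab}]=-\delta_{ac}[Y_{bd},\f_f]$. As this holds for
all values of the indices, there are operators $\f''_b$ with
\begin{equation}
[Y_{bd},\f_f]=3\delta_{df}\f''_b,\qquad
[K_c^\dg,\psi_{ab}]=-3\delta_{ac}\f''_b .
\label{phi2}
\end{equation}
In particular $[N,\f_b]=\f''_b$. Write $K_a=\{\psi_{af},\f_f^\dg\}$ with
$f\ne b$. Then (\ref{Ypsi}) and (\ref{phi2}) give $[Y_{bb},K_a]=-K_a$. So
$[N,K_a^\dg]=K_a^\dg$, and the second relation in (\ref{phi2}) gives
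$[N,\f''_b]=\f''_b$. Thus $\f'_b=\f_b-\f''_b$ commutes with $N$.

We now separate the eigenvalues of $[N,\,\cdot\,]$ in (\ref{samea}), in
(\ref{K}) and in $T_{bd}=\{\f_b,\f_d^\dg\}$. We find that
\begin{equation}
\begin{split}
&\{\f'_b,\f'_d\}=\{\f''_b,\f''_d\}=\{\f'_b,\f''_b\}
 =\{\f'_b,(\f''_d)^\dg\}=0,\\
&\{\psi_{ab},\f'_d\}=\{\psi_{ab},\f''_d\}=\{\psi_{ab},(\f'_d)^\dg\}=0,\qquad
\{\psi_{ab},(\f''_d)^\dg\}=\delta_{bd}K_a .
\end{split}
\label{sep}
\end{equation}
Hence $\f'_b$ commutes with $K_a^\dg=\{\f''_b,\psi_{ab}^\dg\}$, and
(\ref{phi2}) gives $\{\f'_b,\f''_d\}=0$ for all $b,d$. So each $\f'$
anticommutes with every $\psi$ and $\f''$ and with their adjoints.

Since $F_{bd}$ and $Y_{bd}$ commute with $N$, the $\f'_f$ and the $\f''_f$
transform under $F_{bd}$ as the $\f_f$ do, and
\begin{equation}
[Y_{bd},\f'_f]=0,\qquad [Y_{bd},\f''_f]=3\delta_{df}\f''_b .
\label{Yphi}
\end{equation}
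Substitution in (\ref{XT}) gives
\begin{subequations}
\begin{align}
[T_{bd},\f'_f]&=\delta_{bd}\f'_f-\delta_{df}\f'_b,\label{Ta}\\
[T_{bd},\f''_f]&=2\delta_{df}\f''_b-2\delta_{bd}\f''_f,\qquad
[T_{bd},\psi_{gf}]=2\delta_{df}\psi_{gb}.\label{Tb}
\end{align}
\end{subequations}
Here $T_{bd}=\{\f'_b,(\f'_d)^\dg\}+\{\f''_b,(\f''_d)^\dg\}$. Only the first
term contributes to (\ref{Ta}), and only the second to (\ref{Tb}).

Finally set
\begin{equation}
C_b=\f'_b,\qquad B_{0b}=\f''_b/\sqrt2,\qquad B_{ab}=\psi_{ab}/\sqrt3 .
\end{equation}
Then (\ref{Atwo}) becomes (\ref{Ak}). The relations (\ref{sl13}) and
(\ref{triplea}) follow from (\ref{samea}), (\ref{sep}) and (\ref{Ta}). To check
(\ref{tripleb}), call two Greek indices alike if both are zero or both are
nonzero. Both sides of (\ref{tripleb}) change sign when $(\alpha,b)$ and
$(\eta,f)$ are exchanged, the left side by (\ref{jac}).
\begin{itemize}
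\item If $\alpha=\gamma=0$, the relation is (\ref{Tb}). If $\alpha$ and $\gamma$
are nonzero, it follows from
$\{B_{ab},B_{cd}^\dg\}=-\delta_{bd}G_{ac}+\frac13\delta_{ac}Y_{bd}$ with
(\ref{GF}), (\ref{Ypsi}) and (\ref{Yphi}).
\item If $\eta$ and $\gamma$ are alike, the exchange reduces it to the previous
case.
\item Otherwise the right side is zero. By (\ref{sep}) the left side is
$\delta_{bd}$ times an operator independent of $b$ and $d$. Choosing $b=d\ne f$
and making the exchange shows that this operator is zero.
\end{itemize}
By Proposition~\ref{pres}, the $C$'s and the $B$'s define unitary
representations of $sl(1|3)$ and $sl(3|4)$. The odd generators of one
anticommute with those of the other, so together they represent $\G$. This
completes the proof of Proposition~\ref{main}.

\section{Positions of the nests and energy levels}

The even part of $\G$ commutes with $h$ and so preserves each $W_E$. By the
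Poincar\'e--Birkhoff--Witt theorem, $W_E$ generates a finite-dimensional
invariant subspace. Orthogonal complements of invariant subspaces are
invariant. Hence $W$ is an orthogonal direct sum of finite-dimensional
irreducible oscillators.

An irreducible module of $\G$ is determined by its highest weight. It is the
graded tensor product $W_1\otimes W_2$ of irreducible modules of $sl(1|3)$ and
$sl(3|4)$, and it is unitary exactly when both factors are. The possible
factors are listed in Section~3. The $h_k$ are the diagonal matrices given by
(\ref{S13}) and (\ref{S34}), so their joint spectrum can be read off from the
characters.

Moreover $\hr_k(t)^2=\hp_k(t)^2=h_k$. By (\ref{rp}), both $\hr_k(t)$ and
$\hp_k(t)$ have mean value zero in a stationary state. So in a joint eigenstate
of the $h_k$ the two signs are equally likely. We collect these facts.

\begin{prop}\label{nests}
The irreducible WQOs with nests in every frame correspond one-to-one to the
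pairs of highest weights of $sl(1|3)$ and $sl(3|4)$, each satisfying (T) or
(A). Let $\ch_1$ and $\ch_2$ be their characters, given by (\ref{chT}) or
(\ref{chA}), and let $\zeta=z_1z_2z_3$. The number of independent states with
squared coordinates $(s_1,s_2,s_3)$ is the coefficient of
$z_1^{s_1}z_2^{s_2}z_3^{s_3}$ in
\begin{equation}
\ch_1(\zeta\,|\,z_1,z_2,z_3)\;
\ch_2\Bigl(\frac{\zeta^3}{z_1},\frac{\zeta^3}{z_2},\frac{\zeta^3}{z_3}
\,\Big|\,\zeta^2,\frac{\zeta^3}{z_1^3},\frac{\zeta^3}{z_2^3},
\frac{\zeta^3}{z_3^3}\Bigr).
\label{gen}
\end{equation}
Such a state has energy $\frac12\hbar\omega(s_1+s_2+s_3)$. A measurement of
$\hr_k$ or $\hp_k$ in it gives $\pm\sqrt{s_k}$, each sign with probability
$1/2$ when $s_k>0$.
\end{prop}

As a check, take $W_2$ trivial and $W_1$ with highest weight $(p|0,0,0)$,
$p>2$. Then (\ref{gen}) is $\zeta^p\prod_k(1+z_k/\zeta)$, in agreement
with~(\ref{old}).

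For an analogue in the new family, take $W_1$ trivial and $W_2$ with highest
weight $(p,p,p|0,0,0,0)$, where $p>3$ is real. Then (\ref{gen}) is
\begin{equation}
\zeta^{8p}\prod_{b=1}^3\Bigl(1+\frac{z_b}{\zeta}\Bigr)
\prod_{a,b=1}^3\Bigl(1+\frac{z_b}{z_a^3}\Bigr).
\end{equation}
This oscillator has the 13 energies $(12p-q)\hbar\omega$, $q=0,\ldots,12$, with
degeneracies $\binom{12}{q}$.

In general, an irreducible module is obtained from its top level by the 15
anticommuting operators $C_k^\dg$ and $B_{\alpha b}^\dg$, each of which lowers
the energy by $\hbar\omega$. By (\ref{chT}), all 15 steps occur if both factors
are typical.

\begin{conc}
An irreducible WQO with nests in every frame is finite-dimensional, and so has
finitely many nests in each frame. Its energy levels are equally spaced and
there are at most 16 of them. This bound is attained.
\end{conc}

\section{Rotational invariance}

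No action of the rotation group was assumed in Definitions~1 and~2. We now show
that one always exists. Let $J_j\in\G$ be the matrix which acts with entries
$(J_j)_{kl}=-i\epsilon_{jkl}$ on each of three triples: the $w_k$ of
$\CC^{1|3}$, and the $v_k$ and the $w_k$ of $\CC^{3|4}$, $k=1,2,3$. On the two
remaining basis vectors it acts as zero. The maps which make up (\ref{Ak}) are
covariant under rotations, so
\begin{equation}
[J_j,J_k]=i\sum_l\epsilon_{jkl}J_l,\qquad
[J_j,A_k]=i\sum_l\epsilon_{jkl}A_l,\qquad [J_j,h]=0 .
\label{rot}
\end{equation}
The $iJ_j$ lie in the subalgebra $su(3)\oplus su(3)\oplus su(4)$ of $\G$. On
each $W_E$ this subalgebra integrates to $SU(3)\times SU(3)\times SU(4)$, in
which the $iJ_j$ generate a copy of $SO(3)$.

\begin{conc}
A WQO with nests in the seven frames of Proposition~\ref{main} carries a unitary
representation of $SO(3)$ under which position and momentum are vectors. Its
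angular momenta are integers, and (\ref{gen}) gives its nests in every frame.
\end{conc}

In~\cite{PS,KPSV} the angular momentum is the bilinear expression
\begin{equation}
\hat M_j=-\frac1\hbar\sum_{k,l}\epsilon_{jkl}\{\hat R_k,\hat P_l\}
=-i\sum_{k,l}\epsilon_{jkl}\{A_k^\dg,A_l\},
\end{equation}
which is also an element of $\G$. On $\CC^{1|3}$ it equals $J_j$. On
$\CC^{3|4}$ it does not, since (\ref{seven}) gives
$(w_0,\hat M_jw_a)=-2i\sqrt6\,\delta_{ja}$. So $\hat M_j-J_j$ is a nonzero
element of the simple summand $sl(3|4)$.

Suppose that in some representation the CAOs are vectors with respect to
$\hat{\bf M}$. By (\ref{rot}), $\hat M_j-J_j$ then commutes with all CAOs, and
hence with the image of $\G$. As $sl(3|4)$ has no centre, it does not act
faithfully. Being simple, it acts as zero. The converse is clear, and we obtain
a characterization of the known solution.

\begin{prop}
The CAOs of a WQO with discrete energy spectrum satisfy the $sl(1|3)$ triple
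relations (\ref{sl13}) if and only if the oscillator has nests in every frame
and $[\hat M_j,A_k]=i\sum_l\epsilon_{jkl}A_l$ for all $j,k$.
\end{prop}

\section{Concluding remarks}

The discrete space structure found in~\cite{KPSV} determines the commutation
relations of the oscillator. It allows the known algebra $sl(1|3)$, exactly one
further algebra $sl(3|4)$, and their direct sum. Finite dimension of the
irreducible state spaces and rotational invariance are consequences.

Two examples show the role of the hypotheses. Firstly, the squared coordinates
must be conserved. For the canonical oscillator they commute with each other in
every frame, but not with the Hamiltonian.

Secondly, the choice of frames matters. Take a space with orthonormal basis
$v,w_1,w_2$, and set $A_kv=0$ and $A_kw_l=\sqrt2\,\delta_{kl}v$, so that
$A_3=0$. This is a WQO with $A(u)^2=0$ for all $u$. Here $S(u)$ and $S(u')$
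commute exactly when the projections of $u$ and $u'$ on the $e_1e_2$-plane are
parallel or orthogonal. So there are nests in every frame with an axis in that
plane, but not in the frame with axes $e_2+e_3$ and $e_1+e_2-e_3$.

As in~\cite{KPSV}, the coordinates themselves do not commute. The nests
describe the possible outcomes of coordinate measurements, and we make no claim
that the particle is localized in one of them.

Our classification concerns one particle in three dimensions, with energy
levels of finite degeneracy. Three dimensions enter through Section~5.2, where
the shift of a component of $A_i$ depends on the single number $x$. In higher
dimensions it depends on several numbers, and we leave that classification
open.

\section*{Appendix A}

We prove Proposition~\ref{pres}. Let $\cal L$ be the Lie superalgebra with odd
generators $B_{\alpha b}$ and $B_{\alpha b}^\dg$, subject to (\ref{triple}) and
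the adjoint relations. Its odd part is spanned by the generators, and its even
part by the elements $\{B_{\alpha b},B_{\gamma d}^\dg\}$. The natural map from
$\cal L$ onto $sl(m|n)$ is bijective on the odd part. Its kernel is therefore
an even ideal. This ideal commutes with the generators, so it is central.

It follows that $sl(m)\oplus sl(n)$ acts on $\cal L$, and that it acts
trivially on the kernel. The even part of $\cal L$ is a quotient of the tensor
product of the irreducible module spanned by the $B_{\alpha b}$ with its dual.
So its invariants are the multiples of
$\sum_{\alpha,b}\{B_{\alpha b},B_{\alpha b}^\dg\}$. The image of this element
is ${\rm diag}(n,\ldots,n\,|\,m,\ldots,m)\ne0$. Hence the kernel is zero and
${\cal L}\cong sl(m|n)$. The representation is unitary because the generators
$B_{\alpha b}$ and $B_{\alpha b}^\dg$ act as adjoint operators.

\end{document}
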